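# A short proof of Schramm's theorem on hyperfinite graph limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schramm proved that a locally convergent sequence of bounded-degree graphs is hyperfinite if and only if its limit is hyperfinite. We give a short, self-contained proof. It runs a bounded number of rounds of random local search and rests on one inequality, proved by mass transport. The same argument gives both directions of the theorem. It also improves the quantitative bound from $3\varepsilon\log(2M/\varepsilon)$, where $M$ is the degree bound, to any number greater than $2\varepsilon$.

## 1. Introduction

### Definitions

We use the definitions of [S]. Fix $M\ge1$. All graphs have maximum degree at most $M$.

A function $F(G,o)$ of a rooted graph is *local* if, for some $R$, it depends only on the isomorphism type of the rooted ball $B(o,R)$. For a probability measure $\mu$ on connected rooted graphs, write $\mu(F)=\int F\,d\mu$. The *weak topology* is generated by the maps $\mu\mapsto\mu(F)$ with $F$ local. For a finite graph $H$, let $\Psi(H)$ be the law of the component of a uniformly random vertex, rooted at that vertex.

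A random connected rooted graph $(G,o)$, possibly with marks on its vertices and edges, is *unimodular* if it satisfies the mass transport principle
$$
\mathbf E\sum_y f(o,y)=\mathbf E\sum_x f(x,o). \tag{MTP}
$$
Here $f(x,y)$, the mass sent from $x$ to $y$, is any nonnegative measurable function of the isomorphism type of $(G,x,y)$ with its marks. Let $\mathcal U_M$ be the set of unimodular laws without marks. It contains the measures $\Psi(H)$ and their weak limits [BS, AL].

A set $S\subseteq E(G)$ is *$k$-splitting* if every component of $G\setminus S$ has at most $k$ vertices. Let $\deg_S(v)$ be the number of edges of $S$ at $v$. For random $(G,o,S)$, put
$$
\|S\|=\tfrac12\,\mathbf E\deg_S(o).
$$

- A finite graph $H$ is *$(k,\varepsilon)$-hyperfinite* if it has a $k$-splitting set of at most $\varepsilon|V(H)|$ edges.
- A measure $\mu\in\mathcal U_M$ is *$(k,\varepsilon)$-hyperfinite* if there is a unimodular $(G,o,S)$ such that $(G,o)$ has law $\mu$, the set $S$ is $k$-splitting, and $\|S\|\le\varepsilon$.

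A measure is *hyperfinite* if for every $\varepsilon>0$ it is $(k,\varepsilon)$-hyperfinite for some $k$. A family of finite graphs is *hyperfinite* if for every $\varepsilon>0$ a single $k$ works for all its members. If $H$ is $(k,\varepsilon)$-hyperfinite, then so is $\Psi(H)$: mark the splitting set and choose the root uniformly.

### The theorem

**Theorem 1.**

1. *Let $G_1,G_2,\dots$ be finite graphs with $\Psi(G_j)\to\mu$. Then $\mu$ is hyperfinite if and only if $\{G_1,G_2,\dots\}$ is hyperfinite.*
2. *Let $\mu\in\mathcal U_M$ be $(k,\varepsilon)$-hyperfinite, and let $\tilde\varepsilon>2\varepsilon$. Then every $\mu'\in\mathcal U_M$ in some open neighborhood of $\mu$ is $(k,\tilde\varepsilon)$-hyperfinite.*

Part 1 is Schramm's Theorem 1.1 [S]. His Theorem 1.2 is part 2 with $0<\varepsilon<1$ and $\tilde\varepsilon=3\varepsilon\log(2M/\varepsilon)$. This is a special case, since $3\log(2M/\varepsilon)>3\log2>2$.

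### Previous proofs

- **Schramm [S]** considers the conditional probability, given the graph, that a set is a component of $G\setminus S$. He makes these probabilities local by martingale convergence, rounds them to a random partial cover, and then treats the uncovered vertices. He notes that the conditioning is not made entirely precise. Returning from $\Psi(H)$ to $H$, and the converse direction, need separate arguments.
- **Benjamini, Schramm and Shapira [BSS]** give a complete finitary version of this argument for pairs of finite graphs, with the bound $4\varepsilon\log(4M/\varepsilon)$.
- **Lovász [L1, L2]** works with graphings. He uses a common extension of two locally equivalent graphings, a fractional relaxation, and a measurable greedy rounding. His bound is $\varepsilon\log_2(8M/\varepsilon)$.
- **Elek [E]** proves the qualitative theorem for graphings. He uses Kaimanovich's isoperimetric criterion, a relatively independent joining, and approximation of Borel sets by local ones.
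- **Hassidim, Kelner, Nguyen and Onak [HKNO]** give a local partitioning algorithm for hyperfinite families, on which, as Lovász points out [L2], a proof could be based. It simulates a greedy algorithm in random order. One must bound both the number of vertices at which the greedy step fails and the dependencies in the simulation, and the loss in $\varepsilon$ is polynomial.

### What is new

We construct one explicit local function that measures hyperfiniteness up to a factor of 2, for all unimodular measures at once.

**Theorem 2.** *For every $k\ge1$ and $\delta>0$ there is a local function $F=F_{k,\delta}$, with values in $[0,M/2]$, such that the following hold for every $\mu\in\mathcal U_M$.*

*(a) The measure $\mu$ is $(k,\mu(F))$-hyperfinite. If $\mu=\Psi(H)$ for a finite graph $H$, then so is $H$.*

*(b) If $\mu$ is $(k,\varepsilon)$-hyperfinite, then $\mu(F)<2\varepsilon+\delta$.*

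Theorem 1 follows in a few lines. The whole proof, in Sections 2 and 3, has one lemma and uses only coin tosses and (MTP). It needs no martingales, fractional partitions, rounding, joinings or graphings. The construction is exactly local and always produces a $k$-splitting set, so there is nothing to approximate or repair. To my knowledge, both this proof and the removal of the logarithm are new.

Some of the ideas have earlier sources. The local search move below was used by Gupta, Lee, Li, Manurangsi and Włodarczyk [GLLMW, §4.1], who showed that on a finite graph a local optimum is a 2-approximation. It is a relative of the expansion move of Boykov, Veksler and Zabih [BVZ]. Boundedly many rounds of local improvement were used for matchings by Nguyen and Onak [NO] and by Elek and Lippner [EL]. The idea of one local partitioning rule for all hyperfinite inputs is in [HKNO]. We use none of their results. The new steps are to schedule the moves by percolation clusters and to prove the contraction inequality in the lemma below.

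## 2. Proof of Theorem 2

We use two immediate facts about (MTP).

- It holds for signed $f$ that are bounded and vanish beyond a fixed distance. To see this, apply it to the positive and negative parts of $f$.
- It remains true after independent fair coins are added as marks at the vertices. To see this, apply it to the average of $f$ over the coins.

### The procedure

For a finite nonempty vertex set $C$, let $E_C$ be the set of edges with at least one end in $C$. Let $\partial C$ be the set of edges with exactly one end in $C$. Given an edge set $T$, to *carve out* $C$ is to replace $T$ by $(T\setminus E_C)\cup\partial C$. The number of edges saved, per vertex of $C$, is
$$
g_T(C)=\frac{|T\cap E_C|-|\partial C|}{|C|}.
$$

> **One round.** Toss a fair coin at every vertex. Call the components of the subgraph induced by the heads *clusters*. Simultaneously carve out every cluster $C$ with $|C|\le k$ and $g_T(C)>0$. Call the resulting edge set $T'$.

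No edge joins two different clusters. So their sets $E_C$ are disjoint, and the carvings do not interfere.

If $T$ is $k$-splitting, then so is $T'$. Indeed, each carved cluster is a component of $G\setminus T'$. Any other component avoids the carved clusters, and so lies within a component of $G\setminus T$.

### Each round makes progress

Put $p=2^{-k(M+1)}$.

**Lemma.** *Let $(G,o,S,T)$ be unimodular, where $S,T\subseteq E(G)$ and $S$ is $k$-splitting. Obtain $T'$ from $T$ by one round with fresh coins. Then*
$$
\|T\|-\|T'\|\ \ge\ p\,\bigl(\|T\|-2\|S\|\bigr).
$$

*Proof.* Let $s(x)=g_T(C)$ if $x$ lies in a carved cluster $C$, and $s(x)=0$ otherwise. Let $K$ be the vertex set of the component of $o$ in $G\setminus S$. We show that
$$
\|T\|-\|T'\|
\ \overset{(1)}{=}\ \mathbf E\,s(o)
\ \overset{(2)}{\ge}\ p\,\mathbf E\,g_T(K)
\ \overset{(3)}{\ge}\ p\,\bigl(\|T\|-2\|S\|\bigr).
$$

(1) Put $w(e)=\mathbf 1_T(e)-\mathbf 1_{T'}(e)$. For each carved cluster $C$ and each $e\in E_C$, let every vertex of $C$ send mass $w(e)/(2|C|)$ to each end of $e$. A vertex $x$ sends $s(x)$ in total. The sets $E_C$ are disjoint and $w$ vanishes outside them, so a vertex $y$ receives
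$$
\tfrac12\sum_{e\ni y}w(e)=\tfrac12\deg_T(y)-\tfrac12\deg_{T'}(y).
$$
Now apply (MTP).

(2) Fix $(G,o,S,T)$. The set $K$ is connected, has at most $k$ vertices, and has at most $kM$ outside neighbors. So with probability at least $p$, the coins show heads on $K$ and tails on its outside neighbors. In that case $K$ is a cluster, and $s(o)=\max\{g_T(K),0\}$. In every case $s(o)\ge0$. Hence the average of $s(o)$ over the coins is at least $p\,g_T(K)$.

(3) Every edge has two ends, and $\partial K\subseteq S$. Therefore
$$
|T\cap E_K|\ge\tfrac12\sum_{v\in K}\deg_T(v),
\qquad
|\partial K|\le\sum_{v\in K}\deg_S(v).
$$
So $g_T(K)$ is at least the average over $K$ of $h(v)=\frac12\deg_T(v)-\deg_S(v)$. Let every vertex $v$ distribute the mass $h(v)$ equally over its component in $G\setminus S$. The root receives exactly the average of $h$ over $K$. By (MTP), this average has expectation $\mathbf E\,h(o)=\|T\|-2\|S\|$. ∎

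### The function $F$

Start from $T_0=E(G)$, and obtain $T_{i+1}$ from $T_i$ by one round with fresh coins. Every $T_i$ is $k$-splitting. Choose $n$ with $(1-p)^nM/2<\delta$, and define
$$
F(G,o)=\tfrac12\,\mathbf E_{\rm coins}\deg_{T_n}(o).
$$

*$F$ is local.* Whether a vertex $u$ lies in a carved cluster, and if so in which one, is determined by the ball $B(u,k)$ with its current edge set and coins. Hence the restriction of $T_{i+1}$ to $B(o,r)$ is determined by $B(o,r+k)$, the restriction of $T_i$ to that ball, and the new coins there. By induction, $\deg_{T_n}(o)$ is determined by the ball of radius $R=kn+1$ around $o$ and the coins in it.

*Proof of (a).* Let $(G,o)$ have law $\mu$. The set $T_n$ is built from the graph and the coins by an isomorphism-invariant rule that ignores the root. So $(G,o,T_n)$ is unimodular, and $\|T_n\|=\mu(F)$.

If $\mu=\Psi(H)$, run the procedure on $H$. Then
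$$
\mathbf E|T_n|=\sum_{v\in V(H)}F(H,v)=\mu(F)\,|V(H)|,
$$
so some outcome of the coins gives $|T_n|\le\mu(F)|V(H)|$.

*Proof of (b).* Let $(G,o,S)$ witness that $\mu$ is $(k,\varepsilon)$-hyperfinite. Add independent coins and run the procedure, which ignores $S$. Each $(G,o,S,T_i)$ is unimodular, so the lemma gives
$$
\|T_{i+1}\|-2\|S\|\le(1-p)\bigl(\|T_i\|-2\|S\|\bigr).
$$
Since $\|T_0\|\le M/2$, we conclude that
$$
\mu(F)=\|T_n\|\le2\|S\|+(1-p)^nM/2<2\varepsilon+\delta. \qquad ∎
$$

## 3. Proof of Theorem 1

*Part 2.* Take $F=F_{k,\delta}$ with $\delta=\tilde\varepsilon-2\varepsilon$. The set $\{\mu'\in\mathcal U_M:\mu'(F)<\tilde\varepsilon\}$ is open because $F$ is local. It contains $\mu$ by (b), and its members are $(k,\tilde\varepsilon)$-hyperfinite by (a).

*Part 1.* Let $\varepsilon>0$. Suppose that $\mu$ is $(k,\varepsilon)$-hyperfinite, and take $F=F_{k,\varepsilon}$. By (b),
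$$
\lim_j\Psi(G_j)(F)=\mu(F)<3\varepsilon.
$$
By (a), all but finitely many $G_j$ are $(k,3\varepsilon)$-hyperfinite. Increase $k$ so that it is at least the number of vertices of each exception. Then all the $G_j$ are $(k,3\varepsilon)$-hyperfinite.

Conversely, suppose that every $G_j$ is $(k,\varepsilon)$-hyperfinite, and take $F=F_{k,\varepsilon}$. Applying (b) to each $\Psi(G_j)$ gives $\mu(F)=\lim_j\Psi(G_j)(F)\le3\varepsilon$. By (a), $\mu$ is $(k,3\varepsilon)$-hyperfinite.

Since $\varepsilon$ was arbitrary, both implications follow. ∎

## 4. The finitary and graphing versions

This section is not needed for Theorem 1. It shows that the same construction gives the versions in [BSS], [E] and [L1], again without the logarithm. Keep $k,\delta,n,R$ and $F$ as in Section 2. Any positive integer $n>2^{k(M+1)}\log(M/(2\delta))$ will do, so the radius $R=kn+1$ is explicit.

**Corollary 3.** *Let $H$ and $H'$ be finite graphs. Suppose that the laws of their $R$-balls around a uniform vertex are at total variation distance at most $\eta$. If $H$ is $(k,\varepsilon)$-hyperfinite, then $H'$ is $(k,\,2\varepsilon+\delta+M\eta/2)$-hyperfinite.*

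*Proof.* The function $F$ depends only on the $R$-ball and takes values in $[0,M/2]$. Hence $\Psi(H')(F)\le\Psi(H)(F)+M\eta/2$. Apply (b) to $\Psi(H)$ and (a) to $H'$. ∎

A *graphing* $\mathbf G$ is a measure-preserving Borel graph on a standard probability space. The component of a random point, rooted at that point and marked by any Borel edge set, is unimodular [L1, Chapter 18]. Two graphings are *locally equivalent* if their unmarked rooted components have the same law. Let $\operatorname{sep}_k(\mathbf G)$ be the infimum of $\|S\|$ over Borel $k$-splitting sets $S$.

**Corollary 4.** *If the law $\mu$ of the rooted component of $\mathbf G$ is $(k,\varepsilon)$-hyperfinite, then $\operatorname{sep}_k(\mathbf G)\le2\varepsilon$. In particular, locally equivalent graphings satisfy $\operatorname{sep}_k(\mathbf G)\le2\operatorname{sep}_k(\mathbf G')$.*

*Proof.* Every bounded-degree Borel graph has a proper Borel coloring with finitely many colors [KST]. Apply this to the graph that joins distinct points at distance at most $2R$ in $\mathbf G$. Run the procedure on $\mathbf G$, using in each round one coin for each color class.

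Each of the finitely many outcomes gives a Borel $k$-splitting set $T_n$. Within any $R$-ball the coins are independent, so the average of $\|T_n\|$ over the outcomes is $\mu(F)$. By (b), some outcome has $\|T_n\|<2\varepsilon+\delta$. Since $\delta$ is arbitrary, the first claim follows. For the second, any Borel $k$-splitting set $S$ of $\mathbf G'$ shows that $\mu$ is $(k,\|S\|)$-hyperfinite. ∎

The factor 2 in Corollary 4 cannot be replaced by 1, because $\operatorname{sep}_k$ is not invariant under local equivalence [L1, Example 21.12]. I do not know whether 2 is optimal.
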